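# The perturbed kink of the defocusing modified Korteweg–de Vries equation: motion to all orders and uniform asymptotics of the shelf

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the kink of the defocusing modified Korteweg–de Vries equation under dissipative, dispersive and nonlinear perturbations of size $\varepsilon$. On the time scale $1/\varepsilon$, we prove expansions of its position and local profile to every order in $\varepsilon$. We also obtain the first-order correction uniformly in space, including the full profile of the radiative shelf and its Airy front. This justifies and extends the formal leading-order theory of Ossi, Prinari, Horikis and Frantzeskakis. For linear damping we find the next term of the trajectory in closed form and show that the shelf is not flat. For diffusion we prove that, as $t\to\infty$, the solution converges to an undercompressive shock preceded by a rarefaction wave.

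## 1. Introduction

The perturbed defocusing modified Korteweg–de Vries (mKdV) equation is
$$q_t-6q^2q_x+q_{xxx}=\varepsilon F[q],\qquad 0<\varepsilon\ll1. \tag{1.1}$$
For $\varepsilon=0$ it has the kink solutions $a\tanh[a(x+2a^2t)]$, $a>0$. Ossi, Prinari, Horikis and Frantzeskakis [1] used squared eigenfunctions to derive the $O(\varepsilon)$ change in the kink velocity and the height of a shelf that forms in front of the kink. Their derivation is formal and is supported by simulations. It gives no error bound, and the shelf is computed with the kink parameters frozen.

For KdV solitons the formal theory goes back to Karpman and Maslov [2] and to Kaup and Newell [3]. The picture of a shelf carried along characteristics and ending in an Airy-type front comes from that literature; see Knickerbocker and Newell [4], Kalyakin [5], and Grundy and Hammerton [6]. Rigorous results on perturbed solitons of KdV type include those of Holmer [7], Muñoz [8], Lin [9], and Westdorp and Hupkes [10]. Holmer has also announced a construction to arbitrary order for mKdV solitons in a slowly varying potential [11]. Holmer and Malik [12] recently treated the acoustic radiation emitted by gray solitons in a slowly varying field.

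For the unperturbed kink, Merle and Vega [13] and Buckmaster and Koch [14] proved asymptotic stability by means of the Miura map [15]. Alegría and Maulén [16] treat more general nonlinearities through a factorization that reduces to the linearized Miura map in the cubic case. For $F=q_{xx}$, exact undercompressive traveling waves were found by Jacobs, McKinney and Shearer [17], and the stability of a single such wave is studied in [18, 19]. Eun, Han and Kim [20] prove stability of a shock–rarefaction composite in a different regime, where the shock is a degenerate Oleinik shock and viscosity dominates dispersion. We know of no earlier justification of the predictions of [1].

Our aim is to prove those predictions and to go beyond them in three ways.

- We determine the kink trajectory to all orders for $t\le T_0/\varepsilon$, where $T_0$ need not be small (Theorem 1(i),(ii)).
- We determine the solution on the whole line, with error $O(\varepsilon^{7/6})$ at times of order $1/\varepsilon$ (Theorem 1(iii)). In general, the shelf height of [1] is attained only at the foot of the kink.
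- For diffusion, we describe the solution for all time (Theorem 2).

The method combines the linearized Miura map, as in [14, 16], with the exponential weights of Kato [21] and of Pego and Weinstein [22], which are also used in [10]. The main additional step is a dispersive estimate showing that the nonlinear self-interaction of the shelf is negligible up to time $T_0/\varepsilon$.

Section 2 states the hypotheses and reviews the Cauchy problem. Section 3 constructs the corrections of all orders, and Section 4 estimates the error near the kink. Section 5 treats the shelf and completes the proof of Theorem 1. Applications, including Theorem 2, are in Section 6, and Section 7 concludes.

## 2. Overview of the Cauchy problem

We take
$$F[q]=P(\partial_x)q+g(q)q_x+f(q),\qquad q(x,0)=a_0\tanh(a_0x)+\varepsilon\varphi(x). \tag{2.1}$$
Here $f$ and $g$ are smooth, $a_0>0$, and $\varphi\in C_c^\infty(\mathbb R)$ with $\varphi(0)=0$. We assume that $f$ is odd, so that the two background values remain opposite, as in [1]. We write $G$ for a primitive of $g$. The real polynomial $P$ has $P(0)=0$ and satisfies:

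**(H)** $\operatorname{Re}P(i\lambda)$ is bounded above for $\lambda\in\mathbb R$. If $P$ has odd degree $2j+1\ge5$, its leading coefficient has the sign $(-1)^j$.

Examples are $F=q_{xx}$, $-q$, $-q^3$, $q^{j}q_x$, $\pm q_{xxx}$, $(-1)^j\partial_x^{2j+1}q$ and $-q_{xx}-q_{xxxx}$.

Put $T=\varepsilon t$ and let $a(T)$ solve $a'=f(a)$, $a(0)=a_0$. Fix any $T_0$ such that $a$ exists on $[0,T_0]$. It is positive there because $f(0)=0$. Define
$$u(y,T)=a\tanh(ay),\qquad b=\tfrac12\min_{[0,T_0]}a,\qquad \|v\|_k=\|e^{by}v\|_{H^k}.$$
We write $v=O_{\rm loc}(\alpha)$ if $\|\cosh(by)v\|_{H^k}\le C_k\alpha$ for every $k$. Unless stated otherwise, constants are independent of $\varepsilon$ and $t$.

Inspecting the leading power of $\lambda$, we see that (H) implies $\operatorname{Re}P(i\lambda-b)\le C(1+\lambda^2)$. Hence
$$\operatorname{Re}\big[(i\lambda-b)^3-\varepsilon P(i\lambda-b)\big]\ge3b\lambda^2-b^3-C\varepsilon(1+\lambda^2). \tag{2.2}$$
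The linear part of (1.1) is therefore parabolic in the weighted norms.

Let $\Xi(y,v)$ be smooth, with derivatives bounded uniformly in $y$ for bounded $v$. For $\|v\|_\infty\lesssim 1$ we have
$$\|\Xi(\cdot,v)\|_k\lesssim\|v\|_k\quad\text{or}\quad\|\Xi(\cdot,v)\|_k\lesssim\|v\|_\infty\|v\|_k, \tag{2.3}$$
according as $\Xi$ vanishes to first or second order at $v=0$. To see this, apply the usual Moser inequalities on unit intervals and sum with the weight.

Local existence follows from the standard energy method (cf. [21]). The function $p=q-u(x,T)$ solves
$$p_t+p_{xxx}-\varepsilon Pp=\partial_x\Xi_1(x,t,p)+\Xi_2(x,t,p)+O_{\rm loc}(1),\qquad \Xi_i(x,t,0)=0.$$
After adding a small viscosity, this is solved by contraction in the norm $\|\cdot\|_{H^k}+\|\cdot\|_k$. By (H), (2.2), (2.3) and integration by parts, both norms obey linear Gronwall inequalities while $\|p\|_{H^2}$ is bounded, uniformly in the viscosity. Removing the viscosity gives a smooth solution, continuous in time in all these norms. It is unique by an $L^2$ estimate, and it continues as long as $\|p\|_{H^2}$ stays bounded.

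## 3. The Miura map and the higher corrections

Consider a profile $Q(y,T)$, where $y=x-X(t)$ and $\dot X=c$. Its residual in (1.1) is
$$\mathcal R=\varepsilon Q_T-cQ_y-6Q^2Q_y+Q_{yyy}-\varepsilon F[Q].$$
Inserting $Q=u+\sum\varepsilon^jQ_j$ and $c=-2a^2+\sum\varepsilon^jc_j$ and equating powers of $\varepsilon$ gives
$$LQ_j-c_ju_y=W_j,\qquad Lv=v_{yyy}+\big((2a^2-6u^2)v\big)_y. \tag{3.1}$$
Each $W_j$ is determined by the lower orders. In particular,
$$W_1=F[u]-u_T,\qquad W_2=F'[u]Q_1-Q_{1T}+c_1Q_{1y}+6(uQ_1^2)_y. \tag{3.2}$$

For $Z=q_x+q^2$, Miura's identity is
$$Z_t-6ZZ_x+Z_{xxx}=(\partial_x+2q)(q_t-6q^2q_x+q_{xxx}).$$
The kink is mapped to the constant $a^2$. Linearizing at the kink therefore gives
$$ML=(\partial_y^3-4a^2\partial_y)M,\qquad M=\partial_y+2u,\qquad \ker M=\mathbb Ru_y. \tag{3.3}$$
The solution of $Mv=z$ with $v(0)=0$ is
$$v(y)=\operatorname{sech}^2(ay)\int_0^y\cosh^2(ay')\,z(y')\,dy'. \tag{3.4}$$
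The kernel is at most $4e^{-2a|y-y'|}$, so Young's inequality yields
$$\|v\|_0\lesssim\|Mv\|_0\qquad\text{if }v(0)=0. \tag{3.5}$$

Let $\mathcal C$ be the class of smooth functions of $(y,T)$ which, together with all derivatives, are polynomially bounded as $y\to-\infty$ and are $O(e^{-\beta y})$ as $y\to+\infty$ for every $\beta<4b$. Given $W_j\in\mathcal C$, set
$$z_j(y)=\frac1{4a}\int_{\mathbb R}e^{-2a|y-y'|}\int_{y'}^\infty (MW_j)(y'')\,dy''\,dy', \tag{3.6}$$
and define $Q_j$ by (3.4) with $z=z_j$.

Both integral operators preserve $\mathcal C$, and $(\partial_y^3-4a^2\partial_y)z_j=MW_j$. By (3.3), $LQ_j-W_j$ is a multiple of $u_y$, so (3.1) holds for some $c_j(T)$. The formal adjoint of $L$ annihilates $1$ and $u$. Pairing (3.1) with $u+a$ thus gives
$$c_j=-\frac1{2a^2}\int_{\mathbb R}(u+a)W_j\,dy. \tag{3.7}$$

We have $W_1\in\mathcal C$, and every term of $W_j$, $j\ge2$, contains some $Q_i$ with $i<j$, or one of its derivatives, as a factor. The recursion therefore defines all $c_j$ and all $Q_j\in\mathcal C$, with $Q_j(0,T)=0$.

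Since $f$ is odd, $W_1$ decays exponentially at both ends. By (3.6) and (3.4), $Q_1=h(T)+O(e^{\beta y})$ as $y\to-\infty$ for every $\beta<4b$, and this relation may be differentiated. Integrating (3.1) over $\mathbb R$ gives $4a^2h=2ac_1+\int W_1\,dy$, that is,
$$h(T)=-\frac1{4a^3}\int_{\mathbb R}uW_1\,dy. \tag{3.8}$$
The quantities $c_1$ and $h$ are the velocity correction and the shelf height found in [1].

## 4. Perturbation theory

Fix $N\ge2$ and a smooth step $\theta$ with $\theta=1$ on $(-\infty,-1]$ and $\theta=0$ on $[0,\infty)$. Set
$$Q=u+\Big[1-\theta\Big(1+\frac y{\ln^2\varepsilon}\Big)\Big]\sum_{j=1}^N\varepsilon^jQ_j,\qquad c^N=-2a^2+\sum_{j=1}^N\varepsilon^jc_j.$$
Then $Q(0,T)=0$, and for every $k$
$$\|Q-u\|_{W^{k,\infty}}+\|Q-u\|_k+|c^N+2a^2|\lesssim\varepsilon,\qquad\|\mathcal R\|_k\lesssim\varepsilon^{N+1}. \tag{4.1}$$
The first bound holds because $Q_1$ is bounded and the other $Q_j$ grow at most polynomially. The second follows from Taylor's formula on $y\ge-\ln^2\varepsilon$. On the remaining half-line, $\mathcal R$ and its derivatives are bounded and the weight is smaller than every power of $\varepsilon$.

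Let $X(t)$ be the zero of $q(\cdot,t)$ issuing from $X(0)=0$, given by the implicit function theorem. From now on $y=x-X(t)$ and $p=q-u(y,T)$. In this section and the next we work on an interval $[0,t_1]\subset[0,T_0/\varepsilon]$ on which
$$\|p\|_\infty+\|p\|_n\le\delta,\qquad n=\max(\deg P,3)+1,\qquad \varepsilon\le\delta\le\varepsilon^{1/3}. \tag{4.2}$$
Constants will not depend on $t_1$ or $\delta$. The assumption is removed at the end of Section 5.

Write $q=Q+v(y,t)$ and $\dot X=c^N+\mu$. Then $v(0,t)=0$, $\|v\|_\infty+\|v\|_n\lesssim\delta$, and
$$v_t+Lv-\varepsilon Pv=\mu u_y+B, \tag{4.3}$$
where
$$\begin{aligned}B={}&(\dot X+2a^2)v_y+\mu(Q-u)_y+2\big[3(Q^2-u^2)v+3Qv^2+v^3\big]_y\\&+\varepsilon\big[G(Q+v)-G(Q)\big]_y+\varepsilon\big[f(Q+v)-f(Q)\big]-\mathcal R.\end{aligned}$$
By (2.3) and (4.1),
$$\|B\|_k\lesssim(\delta+|\mu|)\|v\|_{k+1}+\varepsilon|\mu|+\varepsilon^{N+1}. \tag{4.4}$$
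At $y=0$, equation (4.3) reads $a^2\mu=(Lv-\varepsilon Pv-B)(0)$. Sobolev's inequality and (4.4) with $k=1$ then give
$$|\mu|\lesssim\|v\|_n+\varepsilon^{N+1}. \tag{4.5}$$

We use two energy estimates. First, for $k\ge n$, Plancherel's theorem and (2.2) give
$$\tfrac12\tfrac d{dt}\|v\|_k^2\le-2b\|v\|_{k+1}^2+C\|v\|_k\big(\|v\|_{k+1}+\varepsilon^{N+1}\big).$$
By interpolation,
$$\tfrac d{dt}\|v\|_k^2\le-b\|v\|_{k+1}^2+C\|v\|_0^2+C\varepsilon^{2N+2}. \tag{4.6}$$

Second, by (3.3), the function $z=Mv$ satisfies an equation with no potential and without the term $\mu u_y$:
$$z_t+z_{yyy}-4a^2z_y=M(\varepsilon Pv+B)+2\varepsilon u_Tv.$$
Since $a\ge2b$, we have $\operatorname{Re}[(i\lambda-b)^3-4a^2(i\lambda-b)]\ge15b^3$. Hence
$$\tfrac d{dt}\|z\|_0^2\le-b^3\|z\|_0^2+C\delta^2\|v\|_n^2+C\varepsilon^{2N+2}. \tag{4.7}$$

Let $\mathcal E=\|v\|_n^2+K\|z\|_0^2$. By (3.5), for a large fixed $K$ the term $C\|v\|_0^2$ in (4.6) is absorbed by half of $Kb^3\|z\|_0^2$. For small $\varepsilon$ the term $KC\delta^2\|v\|_n^2$ is then absorbed by half of $b\|v\|_{n+1}^2$. Thus
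$$\dot{\mathcal E}\le-2\nu\mathcal E+C\varepsilon^{2N+2}$$
for some $0<\nu<\frac12\min(b,b^3)$. Initially $\|v\|_k\lesssim\varepsilon$ for all $k$. Integrating, and then using (4.5) and (4.6), we conclude that
$$\|v\|_k+|\mu|\lesssim\varepsilon e^{-\nu t}+\varepsilon^{N+1}\qquad\text{for every }k. \tag{4.8}$$

## 5. First-order correction and the shelf

The weighted norm gives no control far in front of the kink. To treat that region we linearize about the left background $-a$, and set
$$\mathcal D=\partial_t-6a^2\partial_x+\partial_x^3-\varepsilon\big[P(\partial_x)+g(-a)\partial_x+f'(a)\big].$$
Subtracting the equation of the kink from (1.1) gives $\mathcal Dp=\mathcal N(p)+S$. Here $\mathcal N(p)=\partial_x\Phi(p)+\varepsilon\Psi(p)$, where the functions
$$\begin{aligned}\Phi(p)&=-6ap^2+2p^3+\varepsilon[G(p-a)-G(-a)-g(-a)p],\\ \Psi(p)&=f(p-a)-f(-a)-f'(a)p\end{aligned}$$
vanish to second order at $p=0$. The source is
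$$S=(\dot X+2a^2)u_y+\varepsilon W_1+6\big[(u^2-a^2)p+(u+a)p^2\big]_y+\varepsilon\big[(u+a)\Xi_1\big]_y+\varepsilon(u+a)\Xi_2,$$
with smooth functions $\Xi_i(u,a,p)$ that vanish at $p=0$.

By (4.8),
$$\|p-\varepsilon Q_1\|_k+|\dot X+2a^2-\varepsilon c_1|\lesssim\varepsilon e^{-\nu t}+\varepsilon^2.$$
Every term of $S$ containing $p$ carries a factor that is $O(e^{4by})$ as $y\to-\infty$. Using (3.1) with $j=1$, we obtain
$$S=\varepsilon(Q_{1yyy}-4a^2Q_{1y})+O_{\rm loc}(\varepsilon e^{-\nu t}+\varepsilon^2).$$
On the other hand,
$$\mathcal DQ_1=Q_{1yyy}-4a^2Q_{1y}+\varepsilon\eta(T)\theta(y)+O_{\rm loc}(\varepsilon),\qquad\eta=h'-f'(a)h.$$
We may therefore write
$$\mathcal D(p-\varepsilon Q_1)=\mathcal N(p)-\varepsilon^2\eta\theta(y)+\varepsilon\sigma+O_{\rm loc}(\varepsilon^2),\qquad\sigma=O_{\rm loc}(e^{-\nu t}).$$

Define $w_1$ and $w_2$ by the linear problems
$$\mathcal Dw_1=\sigma,\quad w_1|_{t=0}=\varphi-Q_1(\cdot,0);\qquad\mathcal Dw_2=-\varepsilon\eta\theta(y),\quad w_2|_{t=0}=0.$$
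With $w=Q_1+w_1+w_2$, the remainder $r=p-\varepsilon w$ satisfies
$$\mathcal Dr=\mathcal N(\varepsilon w+r)+O_{\rm loc}(\varepsilon^2),\qquad r|_{t=0}=0. \tag{5.1}$$

**Energy bounds.** By (2.2), (H) and $\dot X+6a^2=4a^2+O(\varepsilon)$, we have
$$\tfrac d{dt}\|\psi\|_k\le-b^3\|\psi\|_k+\|\mathcal D\psi\|_k,\qquad \tfrac d{dt}\|\psi\|_{H^k}^2\le C\varepsilon\|\psi\|_{H^k}^2+2\langle\mathcal D\psi,\psi\rangle_{H^k}. \tag{5.2}$$
The first inequality gives
$$\|w_1\|_k\lesssim e^{-\nu t},\qquad\|w_2\|_k\lesssim\varepsilon,\qquad\|r\|_k\lesssim\varepsilon e^{-\nu t}+\varepsilon^2. \tag{5.3}$$
In the second inequality, a source $O_{\rm loc}(\alpha)$ contributes at most $C\alpha\|\psi\|_k$. The functions $w_{1x}$, $w_{2x}$ and $w$ have sources $O_{\rm loc}(e^{-\nu t})$, $O_{\rm loc}(\varepsilon)$ and $O_{\rm loc}(1)$, respectively. Since $\varepsilon t\le T_0$, it follows that
$$\|w_{1x}\|_{H^k}\lesssim1,\qquad\|w_{2x}\|_{H^k}\lesssim\varepsilon^{1/2},\qquad\|w\|_{H^k}\lesssim\varepsilon^{-1/2}. \tag{5.4}$$

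**Pointwise asymptotics.** Introduce
$$D(t)=-6\int_0^ta(\varepsilon s)^2ds,\qquad\ell(t)=(3+3t)^{1/3},\qquad\zeta=\frac{x-D(t)}{\ell(t)},$$
$$\Gamma(T,\tau)=\exp\int_\tau^Tf'(a(T'))\,dT',\qquad\mathcal A(\zeta)=\int_\zeta^\infty\operatorname{Ai}(\zeta')\,d\zeta'.$$
Note that $\varepsilon\lesssim\ell^{-3}$. We use three classical facts: $\operatorname{Ai}$ is bounded, $\operatorname{Ai}\in L^2(0,\infty)$, and
$$|\mathcal A(\zeta)-\mathbf 1_{\zeta<0}|\lesssim(1+|\zeta|)^{-3/4}. \tag{5.5}$$

Put $\bar\ell=\ell(t-s)$ and $\bar x=x-D(t)+D(s)$. The propagator of $\mathcal D$ is
$$U(t,s)\psi=\frac{\Gamma(\varepsilon t,\varepsilon s)}{\bar\ell}\int_{\mathbb R}\operatorname{Ai}\Big(\frac{\bar x-x'}{\bar\ell}\Big)\tilde\psi(x')\,dx',\qquad\tilde\psi=e^{\partial_x^3+\varepsilon(t-s)P(\partial_x)+\gamma\partial_x}\psi,$$
where $\gamma=\varepsilon\int_s^tg(-a)$. By (H), the multiplier defining $\tilde\psi$ is bounded and has polynomially bounded derivatives, uniformly in $0\le s\le t\le T_0/\varepsilon$. It equals $1$ at zero frequency. It therefore preserves bounded sets of Schwartz functions, and it preserves their integrals. For $\psi$ in such a set and $d\ge0$, Minkowski's inequality gives
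$$\|U\psi\|_\infty\lesssim\bar\ell^{-1},\qquad\|U\psi\|_{L^2(\bar x>-d)}\lesssim(1+d)^{1/2}\bar\ell^{-1/2}. \tag{5.6}$$
Suppose instead that $\psi'$ lies in such a set and $\psi(+\infty)=0$. Then $U\psi=-\int_x^\infty U\psi'$. Since $\mathcal A$ is Lipschitz,
$$U\psi=\Gamma(\varepsilon t,\varepsilon s)\,\psi(-\infty)\,\mathcal A(\bar x/\bar\ell)+O(\bar\ell^{-1}). \tag{5.7}$$

Let $d(s)=X(s)-D(s)$, so that $d(0)=0$ and $\dot d=4a^2+O(\varepsilon)$. The source $\sigma(s)$ is centered at $X(s)$ and decays exponentially in $s$. Duhamel's formula, (5.6) and (5.7) give
$$w_1=-\Gamma(T,0)h(0)\mathcal A(\zeta)+O(\ell^{-1}), \tag{5.8}$$
$$\|\partial_x^jw_1\|_\infty\lesssim\ell^{-1},\qquad\|\partial_x^jw_1\|_{L^2(x>D(t))}\lesssim\ell^{-1/2}\qquad(j\ge1). \tag{5.9}$$
In the same way,
$$w_2=-\varepsilon\int_0^t\Gamma(T,\varepsilon s)\,\eta(\varepsilon s)\,\mathcal A\Big(\frac{x-D(t)-d(s)}{\ell(t-s)}\Big)ds+O(\varepsilon\ell^2).$$
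By (5.5) and the lower bound on $\dot d$, replacing $\mathcal A$ by the indicator function costs at most
$$C\varepsilon\ell^{3/4}\int_0^t|x-D(t)-d(s)|^{-3/4}ds\lesssim\varepsilon\ell^{3/2}\lesssim\ell^{-1}.$$

Define the *emission time* $\tau=\tau(x,t)\in[0,T]$ by
$$4\int_0^\tau a(T')^2dT'=\varepsilon\,(x-D(t)). \tag{5.10}$$
We set $\tau=0$ if the right side is negative, and $\tau=T$ if it exceeds $4\int_0^Ta^2$. Within $[0,t]$, the set where $d(s)>x-D(t)$ differs from the set where $\varepsilon s>\tau$ by a set of measure $O(1)$. Moreover $\partial_\tau[\Gamma(T,\tau)h(\tau)]=\Gamma(T,\tau)\eta(\tau)$. Hence $w_2=\Gamma(T,\tau)h(\tau)-h(T)+O(\ell^{-1})$. Uniformly in $x$, we therefore have $w=w_0+O(\ell^{-1})$, where
$$w_0=Q_1(y,T)-h(T)+\Gamma(T,\tau)h(\tau)-\Gamma(T,0)h(0)\mathcal A(\zeta). \tag{5.11}$$
Together with (5.4), this shows that $\|w\|_{W^{k,\infty}}\lesssim1$ for all $k$.

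**The nonlinear remainder.** The essential estimate is
$$\|\partial_x^iw\,\partial_x^jw_1\|_{L^2}\lesssim\ell^{-1/2}\qquad(i\ge0,\ j\ge1). \tag{5.12}$$
On $x>D(t)$ it follows from (5.9). On $x\le D(t)$, the function $Q_1-h$ and its derivatives are exponentially small in $t$, and we distinguish two cases.

- If $i\ge1$, then $|\partial_x^iw|\lesssim\ell^{-1}$ there by (5.4) and (5.9), while $\|\partial_x^jw_1\|_{L^2}\lesssim1$.
- If $i=0$, then $|w|\lesssim\ell^{-1}+(1+|\zeta|)^{-3/4}$ there by (5.11) and (5.5). The first term is handled as before. The second has $L^2_x$ norm $O(\ell^{1/2})$, and $\|\partial_x^jw_1\|_\infty\lesssim\ell^{-1}$.

This proves (5.12). Now
$$\mathcal N(\varepsilon w)=\varepsilon\Phi'(\varepsilon w)(Q_{1y}+w_{1x}+w_{2x})+\varepsilon\Psi(\varepsilon w).$$
The term with $Q_{1y}$ is $O_{\rm loc}(\varepsilon^2)$. The term with $w_{1x}$ is $O(\varepsilon^2\ell^{-1/2})$ in $H^2$ by (5.12). The other two terms are $O(\varepsilon^{5/2})$ in $H^2$ by (5.4).

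Next, as long as $\|r\|_{H^2}\le\varepsilon$, we have
$$\langle\mathcal N(\varepsilon w+r)-\mathcal N(\varepsilon w),r\rangle_{H^2}\lesssim\varepsilon\|r\|_{H^2}^2.$$
Indeed, the difference equals $\Phi'(p)r_x$ plus terms that are $O(\varepsilon\|r\|_{H^2})$ in $H^2$. For $\Phi'(p)r_x$ we integrate the top-order term by parts, and use $\|p\|_{W^{1,\infty}}\lesssim\varepsilon$, $\|r_x\|_\infty\lesssim\varepsilon$ and $p_{xx}=\varepsilon w_{xx}+r_{xx}$.

Combining these estimates with (5.1)–(5.3) and Young's inequality gives
$$\tfrac d{dt}\|r\|_{H^2}^2\lesssim\varepsilon\|r\|_{H^2}^2+\varepsilon^3\ell^{-1}+\varepsilon^3e^{-\nu t}+\varepsilon^4.$$
Since $\int_0^{T_0/\varepsilon}\ell^{-1}dt\lesssim\varepsilon^{-2/3}$, Gronwall's inequality yields
$$\|r\|_{H^2}\lesssim\varepsilon^{7/6}. \tag{5.13}$$
In particular, the condition $\|r\|_{H^2}\le\varepsilon$ persists on $[0,t_1]$. We can now state the main result.

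**Theorem 1.** *Assume (2.1) and (H), and fix $N\ge2$ and $k\ge0$. There are $C,\nu,\varepsilon_0>0$ such that for $0<\varepsilon\le\varepsilon_0$ the solution of (1.1) exists for $0\le t\le T_0/\varepsilon$ and has exactly one zero $X(t)$. On this interval, with $y=x-X(t)$, the following hold.*

*(i) With $Q_j$ and $c_j$ given by (3.4), (3.6) and (3.7),*
$$\Big\|q-u-\sum_{j=1}^N\varepsilon^jQ_j\Big\|_k+\Big|\dot X+2a^2-\sum_{j=1}^N\varepsilon^jc_j\Big|\le C(\varepsilon e^{-\nu t}+\varepsilon^{N+1}).$$

*(ii) The position is $X(t)=\int_0^tc^N(\varepsilon s)\,ds+x_\varepsilon+O(\varepsilon e^{-\nu t}+\varepsilon^N)$, where the constant $x_\varepsilon$ satisfies*
$$x_\varepsilon=\frac\varepsilon{2a_0^2}\int_{\mathbb R}(u+a)(Q_1-\varphi)\Big|_{T=0}dy+O(\varepsilon^2).$$

*(iii) With $w_0$ given by (5.10) and (5.11),*
$$\sup_{x\in\mathbb R}|q-u-\varepsilon w_0|\le C\varepsilon\big[(1+t)^{-1/3}+\varepsilon^{1/6}\big].$$

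*Proof.* Take $\delta=\varepsilon^{1/3}$, so that (4.2) holds for small $t$. On any interval $[0,t_1]$ where it holds, (4.8), (5.4), (5.11) and (5.13) give
$$\|p\|_{W^{1,\infty}}+\|p\|_n\lesssim\varepsilon,\qquad\|p\|_{H^2}\lesssim\varepsilon^{1/2}.$$
The first bound strictly improves (4.2), and it shows that the zero is unique and simple. The second, together with the bound on $\dot X$, allows the solution to be continued. By continuity we may take $t_1=T_0/\varepsilon$.

Part (i) is now (4.8), because removing the cutoff from $Q$ changes the weighted norms by less than any power of $\varepsilon$. Part (iii) follows from (5.11) and (5.13).

For (ii), set $x_\varepsilon=\int_0^{T_0/\varepsilon}\mu\,dt$ and integrate (4.8). To evaluate $x_\varepsilon$, pair (4.3) with $u+a$ and use (4.4), where we may now take $\delta=C\varepsilon$. This gives
$$\mu=\frac d{dt}\Big[\frac1{2a^2}\int(u+a)v\,dy\Big]+O(\varepsilon^2e^{-\nu t}+\varepsilon^{N+1}).$$
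Integrating, and using $v|_{t=0}=\varepsilon(\varphi-Q_1)+O(\varepsilon^2)$ in the weighted norm, proves the formula. ∎

Between the kink and the front $x=D(t)$, the function $w_0$ reduces to $\Gamma(T,\tau)h(\tau)$. Each portion of the shelf is emitted with height $\varepsilon h(\tau)$ and is afterwards multiplied by $\Gamma(T,\tau)$.

## 6. Applications

**Constant background.** If $f=0$, then $h$ is constant and $\Gamma=1$, so $w_0=Q_1-h\mathcal A(\zeta)$. The shelf is flat and ends in an Airy front. If in addition $P$ is odd and $g$ is even, then $W_1$ is even and $h=0$. For perturbations satisfying (H), this proves the absence of a first-order shelf predicted in [1].

**Linear damping.** Let $F=-q$ and $\varphi=0$. Then $a=a_0e^{-T}$ and $W_1=yu_y$. Formulas (3.7) and (3.8) give $c_1=-1/(2a)$ and $h=-1/(4a^2)$, as in [1]. However, $\Gamma=e^{\tau-T}$, so by (5.10) the profile of the shelf is
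$$\varepsilon\,\Gamma(T,\tau)h(\tau)=-\frac{\varepsilon e^{-T}}{4a_0^2}\Big(1-\frac{\varepsilon(x-D(t))}{2a_0^2}\Big)^{-3/2}. \tag{6.1}$$
The value $-\varepsilon/(4a^2)$, given in [1] for the shelf region, is reached only at the kink. At the other end the shelf is smaller by the factor $e^{3T}$. This factor is about $15$ at $T=0.9$, the time of the later snapshot in [1].

As a check, integration of (1.1) gives the exact relation
$$\int p\,dx=2a\Big(X+2\int_0^ta^2ds\Big)=e^{-T}-1+O(\varepsilon).$$
The integral of (6.1) over the shelf is also $e^{-T}-1$. A flat shelf of height $-\varepsilon/(4a^2)$ would give $(1-e^{2T})/2$.

We next compute $c_2$. Write $\xi=ay$, $\mathsf t=\tanh\xi$, $Q_1=a^{-2}\psi(\xi)$ and $H=\partial_\xi^2+2-6\mathsf t^2$. Equation (3.1) becomes $(H\psi)'=(\xi-\frac12)\mathsf t'$. The odd and even parts of $\psi$ therefore satisfy
$$H\psi_o=-\tfrac12\mathsf t,\qquad\psi_o=\tfrac18(\mathsf t+\xi\mathsf t'),\qquad(H\psi_e)'=\xi\mathsf t',\qquad H\psi_e(\pm\infty)=\tfrac12.$$
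By (3.2), $a^2W_2=-3\psi+(\xi-\frac12)\psi'+6(\mathsf t\psi^2)'$. Set $\kappa=\frac12\int(1+\mathsf t)\psi\,d\xi$. Integrating by parts in (3.7) and using parity, we get
$$2a^4c_2=8\kappa+\int\xi\mathsf t'\psi_o\,d\xi+\int\big(12\mathsf t\mathsf t'\psi_o-\tfrac12\mathsf t'\big)\psi_e\,d\xi.$$
Differentiating the equation for $\psi_o$ shows that the last bracket is $H(\psi_o')$. The last integral thus equals $\int\psi_o'H\psi_e=\frac18-\int\xi\mathsf t'\psi_o$. Hence $c_2=(4\kappa+\frac1{16})a^{-4}$.

To find $\kappa$, take $a=1$. Then $MW_1=\mathsf t'$, and (3.6) gives
$$z_1=\tfrac14\big[1+e^{-2\xi}\ln(1+e^{2\xi})-e^{2\xi}\ln(1+e^{-2\xi})\big].$$
By (3.4), Fubini's theorem and the substitution $s=e^{-2\xi}$,
$$\begin{aligned}2\kappa&=\int_0^\infty\Big\{z_1(\xi)+\tfrac12e^{-2\xi}[z_1(\xi)-z_1(-\xi)]\Big\}d\xi\\&=\frac18\int_0^1\Big[\frac{s-\ln(1+s)}{s^2}+(1+s)\ln\frac{1+s}s-\frac{\ln(1+s)}s\Big]ds.\end{aligned}$$
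The three terms integrate to $2\ln2-1$, $2\ln2+\frac12$ and $-\pi^2/12$. Thus $\kappa=(48\ln2-6-\pi^2)/192$. Since $x_\varepsilon=\varepsilon\kappa a_0^{-4}+O(\varepsilon^2)$, Theorem 1(ii) becomes
$$X=-\frac{a_0^2}\varepsilon(1-e^{-2T})-\frac{e^T-1}{2a_0}+\frac\varepsilon{a_0^4}\Big[\kappa e^{4T}+\frac{e^{4T}-1}{64}\Big]+O(\varepsilon e^{-\nu t}+\varepsilon^2). \tag{6.2}$$
The first two terms are those of [1].

**Diffusion.** Let $F=q_{xx}$. Then $a$ is constant, $c_1=2a/3$ and $h=1/3$. In this case (1.1) has the exact traveling wave [17]
$$Q_*(y)=\frac\varepsilon6+\Big(a-\frac\varepsilon6\Big)\tanh\Big[\Big(a-\frac\varepsilon6\Big)y-y_0\Big],\qquad c_*=-2a^2+\frac23a\varepsilon-\frac29\varepsilon^2,$$
where we choose $y_0$ so that $Q_*(0)=0$. It connects $m=-a+\varepsilon/3$ to $a$. Our solution tends to $-a$ on the left, so it is not a localized perturbation of $Q_*$. The gap is filled by the rarefaction fan
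$$R_\infty(\xi)=-\sqrt{-\xi/6}\qquad(-6a^2\le\xi\le-6m^2),$$
extended by $-a$ on the left and by $m$ on the right.

**Theorem 2.** *For $F=q_{xx}$, data (2.1) and small $\varepsilon>0$, the solution is global. There is $x_*=O(\varepsilon)$ such that its zero satisfies $X(t)=c_*t+x_*+O(\varepsilon e^{-\nu t})$ for all $t\ge0$, with $\nu>0$ independent of $\varepsilon$. Moreover,*
$$\lim_{t\to\infty}\,\sup_{x\in\mathbb R}\big|q(x,t)-Q_*(x-c_*t-x_*)-R_\infty(x/t)+m\big|=0.$$

*Proof.* The pair $(Q_*,c_*)$ satisfies (4.1) with $\mathcal R=0$, and $a$ is constant. Section 4 therefore applies on an interval $[0,t_1]$ of any length on which (4.2) holds with $\delta=\varepsilon^{1/3}$. For $v=q-Q_*(y)$ and $\mu=\dot X-c_*$, it gives $\|v\|_k+|\mu|\lesssim\varepsilon e^{-\nu t}$. Hence $\tilde q=m+v$ solves
$$\tilde q_t-6\tilde q^2\tilde q_x+\tilde q_{xxx}-\varepsilon\tilde q_{xx}=S_*,$$
$$S_*=\mu Q_*'+6\big[(Q_*^2-m^2)v+(Q_*-m)v^2\big]_y=O_{\rm loc}(\varepsilon e^{-\nu t}).$$

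Following Matsumura and Nishihara [23], we smooth the fan. Let $R=-\sqrt{-\Lambda/6}$, where
$$\Lambda_t+\Lambda\Lambda_x=0,\qquad\Lambda|_{t=0}=\Lambda_0=-3(a^2+m^2)+3(a^2-m^2)\tanh(\varepsilon x).$$
Then $R_t=6R^2R_x$. Along characteristics, $\Lambda_x=\Lambda_0'/(1+t\Lambda_0')$ and $\Lambda_{xx}=\Lambda_0''/(1+t\Lambda_0')^3$. The function $\Lambda_x$ has a single maximum, and $|\Lambda_0''|\le2\varepsilon\Lambda_0'$. With $\omega=\min(\varepsilon^2,1/t)$, it follows that
$$0\le R_x\lesssim\omega,\qquad\|R_{xx}\|_{L^1}\lesssim\omega,\qquad\|R_{xx}\|_{L^2}^2\lesssim\varepsilon\omega^2.$$
The characteristics also show that $\sup_x|R-R_\infty(x/t)|\to0$.

Put $r=\tilde q-R$ and $V=2Rr^3+\frac12r^4$. Then $\|r\|_\infty\lesssim\varepsilon^{1/3}$, $\|r(0)\|_{H^1}^2\lesssim\varepsilon$, and
$$r_t=-\tilde q_{xxx}+\varepsilon\tilde q_{xx}+(6R^2r+V_r)_x+S_*.$$
Multiplying by $r$ and integrating gives
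$$\tfrac12\tfrac d{dt}\|r\|_{L^2}^2+\varepsilon\|r_x\|_{L^2}^2+\int(6|R|-2r)R_xr^2=\int(\varepsilon r+r_x)R_{xx}+\int rS_*.$$
Recall that $\|r\|_\infty^2\le\|r\|_{L^2}\|r_x\|_{L^2}$. While $\|r\|_{L^2}\le1$, the right side is therefore at most
$$\tfrac\varepsilon2\|r_x\|_{L^2}^2+C(\varepsilon\omega^{4/3}+\omega^2+\varepsilon e^{-\nu t}).$$
The last bracket has time integral $O(\varepsilon)$. Thus, throughout $[0,t_1]$,
$$\|r\|_{L^2}^2+\int_0^t\mathcal G\,ds\lesssim\varepsilon,\qquad\mathcal G=\varepsilon\|r_x\|_{L^2}^2+\int R_xr^2. \tag{6.3}$$

To control the derivative, let $\mathcal H=\int(\frac12\tilde q_x^2+V)\,dx$. We have $(V_r)_x=6(\tilde q^2-R^2)\tilde q_x-12RR_xr$, so the terms $\pm6\int\tilde q\tilde q_x^3$ cancel in $\dot{\mathcal H}$. What remains is
$$\begin{aligned}\dot{\mathcal H}={}&-\varepsilon\|\tilde q_{xx}\|_{L^2}^2+6\int RR_x\tilde q_x^2-12\int RR_xr\tilde q_{xx}-\varepsilon\int(V_r)_x\tilde q_x\\&+O\Big(\int R_x|r|^3\Big)+\int(\tilde q_xS_{*x}+V_rS_*).\end{aligned}$$
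The second term is nonpositive because $R<0$. The third is at most $\frac\varepsilon2\|\tilde q_{xx}\|_{L^2}^2+C\mathcal G$, because $R_x\lesssim\varepsilon$. The fourth is $O(\mathcal G)$, because $|(V_r)_x\tilde q_x|\lesssim r_x^2+R_x^2r^2$. Hence $\dot{\mathcal H}\lesssim\mathcal G+\varepsilon e^{-\nu t}$ while $\|r\|_{H^1}\le1$.

By (6.3) and $|V|\lesssim r^2$, we obtain $\|r\|_{H^1}^2\lesssim\varepsilon$. Therefore $\|p\|_\infty\lesssim\varepsilon^{1/2}$ and $\|p\|_n\lesssim\varepsilon$, which improves (4.2). Since $q$ is bounded, the viscous energy estimate keeps $\|p\|_{H^2}$ finite on finite time intervals. All bounds thus hold for every $t\ge0$, and the formula for $X$ follows with $x_*=\int_0^\infty\mu\,dt$.

Finally, fix $\varepsilon$ and let $Y=\|\tilde q_x\|_{L^2}^2$. This function is bounded and satisfies $Y\lesssim\|r_x\|_{L^2}^2+\omega$, so $Y^2$ is integrable in time. The energy identity for $\tilde q_x$ and the inequality $\int|\tilde q_x|^3\le Y^{5/4}\|\tilde q_{xx}\|_{L^2}^{1/2}$ give $\dot Y\le C_\varepsilon$. These two facts imply $Y\to0$. Hence $\|r_x\|_{L^2}\to0$ and $\|r\|_\infty\to0$, which proves the theorem. ∎

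## 7. Conclusion

We have justified the kink dynamics predicted in [1] on the time scale $1/\varepsilon$ and extended them to all orders. We have also found the first-order correction on the whole line, which shows that the shelf records the history of the kink. For diffusion the description holds for all time.

Some questions remain open. The expansion to all orders is proved near and behind the kink, whereas the shelf is resolved only to first order, and we do not claim that the exponent $7/6$ is sharp. Hypothesis (H) excludes higher dispersion of the opposite sign, such as $F=\partial_x^7q$, which is among the perturbations mentioned in [1]. In that case short waves can travel with the kink or fall behind it, and the weighted estimate (2.2) fails.
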